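# A surrogate data method with guaranteed level for nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogate data are widely used to test whether a signal is linear Gaussian noise seen through a static nonlinearity. Guarín López, Orozco Gutierrez and Delgado Trejos extended this approach to nonstationary signals, with surrogates designed to keep the amplitude distribution, the autocorrelation, and the local mean and variance. Their algorithm and its successors rest on numerical evidence. Here we propose an algorithm for the same task and prove that it works. The null hypothesis is that the data are a locally stationary Gaussian process with unknown time-varying spectrum, seen through an unknown monotone function that may itself drift. If the drift is Hölder continuous of any order $\beta>1/2$, data and surrogates are asymptotically exchangeable in total variation. The test then has the correct level for all statistics at once, with error $N^{-(2\beta-1)/(4\beta+2)}$ up to logarithms for a record of length $N$. Each surrogate is a permutation of the data and costs $N^{1+o(1)}$ operations. We also prove that the surrogates lose the nonlinear structure of the data, so that a chaotic map is detected with probability tending to one. Finally, the exponent $1/2$ cannot be improved by any method.

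## 1. Introduction

In the method of Theiler et al. [1], a statistic of the data is compared with its values on artificial series that represent a null hypothesis. Constrained surrogates are attractive because they are meant to work with whatever statistic the user chooses [2]. The classical algorithms [1, 3] keep the autocorrelation (AC) and amplitude distribution (AD) of the data. Their output is stationary, so they can mistake nonstationarity for nonlinearity.

Early remedies used annealing under local constraints [4], segmentation [5], local shuffling [6], partial phase randomization [7], wavelets [8] and time-varying autoregressions [9]. Guarín López et al. [10] introduced the Amplitude Adjusted Truncated Fourier Transform (AATFT) algorithm for the hypothesis of a statically transformed nonstationary linear process. Refinements followed [11–13]; see [14] for a review. To our knowledge, none of these methods comes with a bound on its probability of false rejection under that hypothesis.

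Guarantees for arbitrary statistics are known in other settings. They cover circular stationary Gaussian processes [15], independent samples from several parametric families [16], and more general parametric models through approximate co-sufficient sampling [17–19]. The difficulty here is that the spectrum and the observation function are both unknown functions, and both change with time.

The aim of this paper is to give a method with such a guarantee. We prove three results:

- The test is valid for every statistic when the drift has Hölder exponent $\beta>1/2$ (Theorem 1).
- The surrogates are locally Gaussian after rescaling, and locally independent of the data, whether or not the data are linear (Theorem 2).
- For $\beta\le1/2$, a method with the guarantee of Theorem 1 must return near copies of white noise input (Theorem 3).

Section 2 recalls the existing algorithms and presents the new one. Section 3 states the hypothesis and the test, Section 4 contains the results and proofs, and Section 5 concludes.

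## 2. Surrogate data methods

### 2.1. The existing algorithms

#### 2.1.1. Stationary Fourier surrogates

Random phase surrogates keep the Fourier amplitudes and redraw the phases. The amplitude adjusted versions [1, 3] also reorder the observed values to follow the ranks of the randomized series. This reordering can introduce phase correlations of its own [20].

#### 2.1.2. Truncated Fourier surrogates (TFT and AATFT)

The TFT algorithm [7] redraws only the phases above a cutoff frequency. AATFT [10] starts from a TFT surrogate and then imposes the Fourier amplitudes and the values of the data, once or repeatedly. The cutoff is adjusted until the local mean and variance resemble those of the data.

#### 2.1.3. Approximate co-sufficient sampling

Barber and Janson [17] sample from a fitted parametric model conditionally on a noisy, nearly sufficient statistic. They measure the error by the total variation distance from exchangeability. We adopt this principle and this criterion.

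### 2.2. A new algorithm

#### 2.2.1. Balanced Local Shuffle surrogates (BLS)

BLS shuffles the data inside short blocks according to a fitted Gaussian model. A penalty keeps nearly constant the quantities through which fitting errors enter the likelihood to first order.

Several ingredients are borrowed. Penalized and local shuffling come from [4] and [6], and permutations weighted by a fitted model from [21]. The backward and forward passes are due to Besag and Clifford [22]. Laplace noise on dyadic sums is the tree mechanism of differential privacy [23]. Ju et al. [24] observed that such noise bounds Metropolis acceptance probabilities from below.

Let $x_1,\dots,x_N$ be the data and $\Phi$ the standard normal distribution function. Put
$$\lambda=\lceil\log_2N\rceil,\qquad p=\lambda^2,\qquad L=\lceil\sqrt\lambda\,\rceil,\qquad \tau=\lambda^8,$$
and choose an integer $m\in[N^{1/2},N^{2/3}]$. Throughout, $N$ is large. The *dyadic subintervals* of an integer interval are the interval itself and those obtained by halving it repeatedly, as evenly as possible, down to single points.

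1. **Layout.** Without looking at the data, cut the record into *windows* with lengths between $m$ and $2m$. Cut each window into alternating *anchors* of length $2p$ and *stretches* with lengths between $\lambda^3$ and $2\lambda^3$, starting and ending with an anchor. Cut each stretch into *blocks* with lengths between $L$ and $2L$.

2. **Scores.** In a window of length $n$, let $R_t$ be the rank of $x_t$ and $y_t=\Phi^{-1}(R_t/(n+1))$ its score. Ties are broken once, and ranks and scores then travel with the values. A rank $r$ is *central* if $\lambda^{-4}\le r/(n+1)\le1-\lambda^{-4}$. A stretch is *free* if it and its two adjacent anchors contain only central ranks. Let $\Omega$ be the set of series obtained from $x$ by permuting values inside the blocks of free stretches.

3. **Fit.** In each window, let $\mathcal A$ consist of the first $p$ times of every anchor. For $|k|\le p$ and $\omega_j=2\pi j/(4p)$, compute
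$$\hat\gamma(k)=\frac1{|\mathcal A|}\sum_{t\in\mathcal A}y_ty_{t+|k|},\qquad \hat f(\omega)=\max\Big\{\frac1\lambda,\sum_{|k|\le p}\hat\gamma(k)\cos k\omega\Big\},$$
$$\hat q(k)=\frac1{4p}\sum_{j=1}^{4p}\frac{\cos k\omega_j}{\hat f(\omega_j)}.$$

4. **Energy and constraints.** Let $B^+$ be the free stretch $B$ extended by $p$ times on each side, and $\mathcal T$ the union of these disjoint sets. For any series in $\Omega$ and $t\in\mathcal T$, using the fit of the window of $t$, define
$$g_t=\sum_{|k|\le p}\hat q(k)y_{t+k},\qquad \hat E=\frac12\sum_{t\in\mathcal T}y_tg_t,$$
$$\varphi_t=\Big((y_ty_{t+k})_{|k|\le p},\ \ (g_t\mathbf 1\{R_t\in J\})_J,\ \ \big(x_tx_{t+k}/\max_sx_s^2\big)_{1\le k\le p}\Big).$$
Here $J$ runs over the dyadic subintervals of the central ranks. Set $\varphi_t=0$ for $t\notin\mathcal T$. Let $S$ be the vector listing the sums $\sum_{t\in I}\varphi_t$ over all dyadic subintervals $I$ of all windows.

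5. **Noise.** Draw $Y=S(x)+\tau\Xi$, where the coordinates of $\Xi$ are independent with density $e^{-|a|}/2$.

6. **Block update.** Given the current series $x'$ and a block of a free stretch, draw $x''$ among all reorderings of that block with probability proportional to $e^{-\hat E(x'')}$. Accept it with probability
$$\min\big\{1,\exp[(\|S(x')-Y\|_1-\|S(x'')-Y\|_1)/\tau]\big\}.$$

7. **Output.** Starting from $x$, update these blocks once from last to first. From the resulting series, run $M$ independent passes from first to last. Their outputs $x^{(1)},\dots,x^{(M)}$ are the surrogates.

Every member of $\Omega$ produces the same set $\Omega$ and the same fit. We write $x^*$ for one surrogate and $y^*$ for its scores.

**Proposition 1.** *For any data:*

*(a) $x^*$ has exactly the AD, mean and variance of $x$ on the whole record and on every block;*

*(b) all but $O(N/\lambda)$ times lie in free stretches;*

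*(c) every proposal is accepted with probability $1-O(\lambda^{-1/2})$;*

*(d) a surrogate costs $N^{1+o(1)}$ real-number operations.*

*Proof.* Part (a) is immediate. In a window, anchors occupy $O(n/\lambda)$ times. Each of the $O(n\lambda^{-4})$ noncentral ranks spoils at most two stretches, which gives (b).

Since $|y_t|=O(\lambda^{1/2})$ and $|\hat q(k)|\le\lambda$, we have $\|\varphi_t\|_1=O(\lambda^{9/2})$. An update changes $\varphi_t$ at $O(p)$ times, each lying in at most $\lambda+1$ dyadic intervals. So $S$ moves by $O(\lambda^{15/2})$ in $\ell^1$, which gives (c).

An update enumerates at most $(2L)!=N^{o(1)}$ orderings and touches $\lambda^{O(1)}$ coordinates of $S-Y$. This vector starts at $-\tau\Xi$, so each coordinate can be generated when first needed. This gives (d). ∎

## 3. Testing for nonlinearity

### 3.1. The null hypothesis

Fix $\beta\in(0,1]$ and $K\ge2$. We consider data $x_t=h_t(z_t)$, where each $z_t$ is standard normal, under the following conditions.

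**(A1)** Each $h_t$ is strictly increasing, and $h_s=h_t\circ G_{ts}$ for increasing $C^1$ diffeomorphisms $G_{ts}$ of $\mathbb R$ with
$$|G_{ts}(a)-a|+|G_{ts}'(a)-1|\le K(1+|a|)^K(|t-s|/N)^\beta .$$

**(A2)** There are even sequences $\gamma_u$, $u\in[0,1]$, with $\gamma_u(0)=1$ and
$$|\gamma_u(k)|\le Ke^{-|k|/K},\qquad|\gamma_u(k)-\gamma_{u'}(k)|\le K|u-u'|^\beta,$$
whose spectra $f_u(\omega)=\sum_k\gamma_u(k)e^{ik\omega}$ are at least $1/K$.

**(A3)** The covariance matrix $\Sigma$ of $z$ satisfies
$$|\Sigma_{ts}|\le Ke^{-|t-s|/K},\qquad|\Sigma_{ts}-\gamma_{t/N}(s-t)|\le KN^{-\beta}.$$

The null hypothesis $H_0(\beta,K)$ is that (A1)–(A3) hold and $z$ is jointly Gaussian. Conditions (A2) and (A3) are a covariance form of local stationarity [25].

The basic example is a statically transformed nonstationary linear process,
$$x_t=h\Big(\mu(t/N)+\sum_jb_j(t/N)\,\xi_{t-j}\Big).$$
Here $\xi$ is Gaussian white noise, $\mu$ and the functions $e^{c|j|}b_j$ are uniformly bounded and uniformly $\beta$-Hölder for some $c>0$, and $|\sum_jb_j(u)e^{ij\omega}|$ is bounded away from zero. Standardizing the argument of $h$, and changing its sign if $h$ decreases, gives (A1)–(A3) with affine $G_{ts}$. The function $h$ may be any strictly monotone function, even a discontinuous one. Condition (A1) also lets its shape drift.

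### 3.2. Selection of the statistic and rejection rule

Any measurable statistic $T$ may be used, including the Average Mutual Information (AMI) chosen in [10]. The two-sided test rejects when $T(x)$ is strictly larger, or strictly smaller, than all the values $T(x^{(j)})$. Its nominal level is $\alpha=2/(M+1)$.

### 3.3. Selection of the window length

The accuracy of the fit is governed by
$$\delta^2=\frac1m+\Big(\frac mN\Big)^{2\beta},$$
and the level error will be $\sqrt N\,\delta^2$ up to logarithms. If $\beta>1/2$ is known, take $m=\lfloor N^{2\beta/(2\beta+1)}\rfloor$. The error is then of order $N^{-(2\beta-1)/(4\beta+2)}$, which is $N^{-1/6}$ for Lipschitz drift. If $\beta$ is unknown, take $m=\lfloor\sqrt N e^{\sqrt{\log N}}\rfloor$. The error, logarithms included, then tends to zero for every $\beta>1/2$ and every $K$.

## 4. Results

Constants $C$ depend only on $\beta$ and $K$, and $a\lesssim b$ means $a\le C\lambda^Cb$. We write $|\cdot|$ for the Euclidean norm and $F_\zeta$ for the empirical distribution function of a vector $\zeta$.

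### 4.1. Validity for every statistic

**Theorem 1.** *Let $\beta>1/2$. There is a constant $C$ such that, for all large $N$ and every law in $H_0(\beta,K)$, the following hold with $\Delta_N=C(\log N)^C\sqrt N\,\delta^2$.*

*(a) For every $M$, the law of $(x,x^{(1)},\dots,x^{(M)})$ is within $\Delta_N$ in total variation of an exchangeable law. Hence, for every statistic, the probability of rejection is at most $\alpha+\Delta_N$. If ties are broken at random, it is within $\Delta_N$ of $\alpha$.*

*(b) The global and local AC are preserved. With probability at least $1-2\Delta_N-1/N$, for all $1\le k\le p$ and all intervals $I\subset[1,N-k]$,*
$$\Big|\sum_{t\in I}(x_t^*x_{t+k}^*-x_tx_{t+k})\Big|\lesssim\Big(1+\frac{|I|}m\Big)\max_tx_t^2 .$$

We use two standard facts. First, consider centered Gaussian laws whose covariance eigenvalues lie in $[1/C,C]$. Their total variation distance is at most a constant times the Frobenius distance between their covariance matrices, or between their precision matrices. This follows from the formula for their Kullback–Leibler divergence and Pinsker's inequality. Second, for $\zeta,\zeta'\in\mathbb R^\ell$,
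$$\int|F_\zeta-F_{\zeta'}|\le\ell^{-1}\|\zeta-\zeta'\|_1,\tag{1}$$
with equality when the two vectors are ordered alike.

#### 4.1.1. The precision matrix

Let $q_u(k)$ be the Fourier coefficients of $1/f_u$.

**Lemma 1.** *Assume (A2) and (A3).*

*(a) $|q_u(k)|\le Ce^{-|k|/C}$ and $|q_{t/N}(k)-q_{s/N}(k)|\lesssim(|t-s|/N)^\beta$.*

*(b) The eigenvalues of $\Sigma$ lie in $[1/(2K),C]$.*

*(c) If $\beta>1/2$, there is a positive definite $Q$ such that the total variation distance between $\mathcal N(0,Q^{-1})$ and $\mathcal N(0,\Sigma)$ is $\lesssim N^{1/2-\beta}$, and for $p<t\le N-p$,*
$$Q_{t,t+k}=0\quad(|k|>p),\qquad|Q_{t,t+k}-q_{t/N}(k)|\lesssim N^{-\beta}\quad(|k|\le p).$$

*Proof.* (a) The function $f_u$ is analytic with bounded derivative on the strip $|\operatorname{Im}\omega|<1/(2K)$. Hence $|f_u|\ge1/(2K)$ on a narrower strip of fixed width, which gives the exponential decay. Splitting the Fourier series at $|k|=p$ gives $\sup|f_{t/N}-f_{s/N}|\lesssim(|t-s|/N)^\beta$, and the second bound follows.

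(b) The upper bound follows from the row sums. On an interval of at most $\lambda$ times, $\Sigma$ is entrywise within $O((\lambda/N)^\beta)$ of a Toeplitz matrix with symbol at least $1/K$. Its least eigenvalue there is at least $1/K-o(1)$. Sum these inequalities of quadratic forms over all intervals of length $\lambda$, intersected with the record, and divide by $\lambda$. This gives the same lower bound for the matrix $\Sigma_{ts}(1-|t-s|/\lambda)_+$, which is within $O(1/\lambda)$ of $\Sigma$ in operator norm.

(c) For $p<t\le N-p$, let $\tilde q_t$ be the row vector with entry $q_{t/N}(k)$ at position $t+k$ for $|k|\le p$, and zeros elsewhere. We have $\sum_kq_u(k)\gamma_u(j-k)=\mathbf 1\{j=0\}$. Therefore
$$(\tilde q_t\Sigma)_s=\mathbf 1\{s=t\}+O((p/N)^\beta)\quad\text{for }|s-t|\le2p,$$
and the other entries are $O(N^{-10})$. Multiplying by $\Sigma^{-1}$ shows that the distance from $\tilde q_t$ to row $t$ of $\Sigma^{-1}$ is $\lesssim N^{-\beta}$.

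Obtain $Q$ from $\Sigma^{-1}$ by setting to zero the entries $(t,s)$ and $(s,t)$ with $p<t\le N-p$ and $|t-s|>p$. The change has Frobenius norm $\lesssim N^{1/2-\beta}$, which tends to zero, and the claims follow. ∎

#### 4.1.2. Accuracy of the fit

Consider a window with first time $w$ and length $n$. Put $v_t=h_w^{-1}(x_t)$, so that $v_t=G_{wt}(z_t)$ and $z_t=G_{tw}(v_t)$. In the window, $v$, $x$ and $y$ are ordered alike.

**Lemma 2.** *Assume (A1) and (A2), and let $\delta\le\eta\le N^{-\beta/8}$. Suppose that in the window $\max|z_t|\le\lambda$ and*
$$\sup|F_z-\Phi|\le\eta,\qquad\max_{0\le k\le p}\Big|\frac1{|\mathcal A|}\sum_{t\in\mathcal A}z_tz_{t+k}-\gamma_{w/N}(k)\Big|\le\eta.\tag{2}$$
*Then $n^{-1}\sum|y_t-z_t|\lesssim\eta$ and $\max_{|k|\le p}|\hat q(k)-q_{w/N}(k)|\lesssim\eta$.*

*Proof.* By (A1), $|v_t-z_t|\lesssim\eta$, so $\sup|F_v-\Phi|\lesssim\eta$. Also $\sup|F_y-\Phi|\le1/n$, and all values lie in $[-2\lambda,2\lambda]$. The equality case of (1) gives $n^{-1}\sum|y_t-v_t|\lesssim\eta$, and the first claim follows.

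As $|\mathcal A|\ge n/(C\lambda)$, we obtain $|\hat\gamma(k)-\gamma_{w/N}(k)|\lesssim\eta$. Thus the floor $1/\lambda$ is inactive and $\sup|\hat f-f_{w/N}|\lesssim\eta$. With $f_{w/N}$ in place of $\hat f$, the formula for $\hat q(k)$ returns $\sum_jq_{w/N}(k+4pj)=q_{w/N}(k)+O(N^{-10})$. This proves the second claim. ∎

We also need the error of the scores to be regular as a function of the rank. For a scalar or vector function $f$ on an integer interval, define the norm
$$\|f\|_V=\max|f|+\sup_{i_0<i_1<\cdots}\Big(\sum_j|f(i_{j+1})-f(i_j)|^2\Big)^{1/2}.$$
The second term is at most the total variation of $f$. Let $v_{(r)}$ be the value of rank $r$ in the window, and define on the central ranks
$$e(r)=v_{(r)}-\Phi^{-1}\big(r/(n+1)\big).$$

**Lemma 3.** *Under $H_0(\beta,K)$, with probability $1-O(1/N)$, every window satisfies*
$$\|e\|_V\lesssim\delta,\qquad\max_{|k|\le p}|\hat q(k)-q_{w/N}(k)|\lesssim\delta.\tag{3}$$

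*Proof.* Deleting the covariances beyond lag $p$ changes the law by $O(N^{-5})$, so we may take $z$ to be $p$-dependent. The event $\max|z_t|\le\lambda$ has probability $1-O(N^{-5})$.

For a real interval $I$, let $\kappa(I)$ count the $v_t$ of the window that lie in $I$, and let $\bar\kappa(I)$ be its mean. Put $\bar F(a)=n^{-1}\sum_t\Phi(G_{tw}(a))$, the mean of $F_v(a)$.

Apply Bernstein's inequality in each residue class of times modulo $p+1$. Take a union bound over the $O(n^2)$ intervals with endpoints $\bar F^{-1}(j/n)$. Any other interval lies between two of these, the inner one possibly empty, whose mean counts differ by at most two. With probability $1-O(N^{-5})$, all intervals therefore satisfy $|\kappa-\bar\kappa|\lesssim1+\sqrt{\bar\kappa}$, and hence
$$|\kappa-\bar\kappa|\lesssim1+\sqrt\kappa .$$

Let $D_1(r)=\bar F(v_{(r)})-r/n$. The intervals $(-\infty,v_{(r)}]$ and $(v_{(r)},v_{(r')}]$ give
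$$|D_1(r)|\lesssim n^{-1/2},\qquad|D_1(r')-D_1(r)|\lesssim\sqrt{r'-r}\,/n.$$
Thus $\|D_1\|_V\lesssim n^{-1/2}$. By (A1), $\bar F-\Phi$ and its derivative are $\lesssim(m/N)^\beta$ in absolute value on $[-2\lambda,2\lambda]$. As $v_{(r)}$ is increasing, the function $D_2(r)=\Phi(v_{(r)})-r/(n+1)$ has $\|D_2\|_V\lesssim\delta$.

Now $e(r)=\Phi^{-1}(a+D_2(r))-\Phi^{-1}(a)$ with $a=r/(n+1)$. The first two derivatives of $\Phi^{-1}$ are $\lesssim1$ in absolute value on $[\lambda^{-4}/2,1-\lambda^{-4}/2]$. Hence $|e(r)|\lesssim\delta$ and
$$|e(r')-e(r)|\lesssim|D_2(r')-D_2(r)|+\delta|r'-r|/n.$$
This proves the first bound in (3).

The bound on $D_2$ and $|v_t-z_t|\lesssim\delta$ give the first part of (2) with $\eta\lesssim\delta$. For the second part, clip $z_t$ at $\pm\lambda$, which changes the means of the products by $O(N^{-10})$. Apply Hoeffding's inequality in each residue class modulo $2p+1$, and use $|\Sigma_{t,t+k}-\gamma_{w/N}(k)|\lesssim(m/N)^\beta$. This again gives $\eta\lesssim\delta$ with probability $1-O(N^{-5})$. Lemma 2 and a union bound over the windows finish the proof. ∎

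#### 4.1.3. Effect of the constraints

**Lemma 4.** *A scalar or vector function $f$ on an interval of at most $N$ integers can be written as $f=\sum_Ia_I\mathbf 1_I$ over the dyadic subintervals, with $a_I$ linear in $f$ and $\sum_I|a_I|^2\le\lambda\|f\|_V^2$.*

*Proof.* Take $a_I=f(\min I)$ for the whole interval. For any other $I$, with parent $I'$, take $a_I=f(\min I)-f(\min I')$. The sum telescopes. At each of the at most $\lambda$ lower levels, the nonzero coefficients are increments of $f$ over disjoint intervals. ∎

**Lemma 5.** *Let $P$ and $\hat P$ be positive laws on a finite product set $\prod_B\Omega_B$, with $P$ a product law. Suppose that*
$$\log(\hat P/P)=\mathrm{const}+\langle a,S\rangle+\sum_B\rho_B,$$
*where $\rho_B$ depends only on coordinate $B$, $|\rho_B|\le b_B$, and $\tau|a|\le1/2$. Let $X\sim P$ and $Y=S(X)+\tau\Xi$. Let $P_Y$ and $\hat P_Y$ be the two laws reweighted by $e^{-\|S-Y\|_1/\tau}$. Then*
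$$\mathbb E\,\mathrm{KL}(P_Y\|\hat P_Y)\le2\tau^2|a|^2+\tfrac12\sum_Bb_B^2 .$$

*Proof.* The law $P_Y$ is the conditional law of $X$ given $Y$. Put
$$U=\langle a,S(X)-Y\rangle+\sum_B(\rho_B(X)-\mathbb E\rho_B).$$
For fixed $Y$, the law $\hat P_Y$ is proportional to $e^UP_Y$, so
$$\mathrm{KL}(P_Y\|\hat P_Y)=\log\mathbb E[e^U\mid Y]-\mathbb E[U\mid Y].$$
By Jensen's inequality and $\mathbb EU=0$, its mean is at most $\log\mathbb Ee^U$. The first term of $U$ equals $-\tau\langle a,\Xi\rangle$, so the terms of $U$ are independent. For $|s|\le1/2$, each noise coordinate has $\mathbb Ee^{s\Xi_i}=(1-s^2)^{-1}\le e^{2s^2}$. Hoeffding's lemma bounds the remaining factors by $e^{b_B^2/2}$. ∎

#### 4.1.4. Proof of Theorem 1

*Step 1: reduction.* Since $m\ge\sqrt N$, we have $N^{-\beta}\le\delta^2$. By Lemma 1(c), we may replace the law of $z$ by $\mathcal N(0,Q^{-1})$ at a cost $\lesssim\sqrt N\delta^2$. At a further cost of that size we may restrict to the event (3). This event is determined by $\Omega$. We condition on such an $\Omega$, and "constant" now means constant on $\Omega$.

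*Step 2: the true conditional law.* Let $w$ denote the first time of the window of $t$. The vector $v$ has density proportional to
$$\exp(-z^\top Qz/2)\prod_tG_{tw}'(v_t),\qquad z_t=G_{tw}(v_t).$$
Permuting $x$ inside a window amounts to permuting $v$, which preserves Lebesgue measure. So the conditional law $P$ of $x$ on $\Omega$ is proportional to this density. The terms with $t\notin\mathcal T$ are constant, and therefore
$$-\log P=\mathrm{const}+\sum_B\sum_{t\in B^+}\Big[\frac12\sum_{|k|\le p}Q_{t,t+k}z_tz_{t+k}-\log G_{tw}'(v_t)\Big].\tag{4}$$
The sum over $B^+$ involves only $B$ and its adjacent anchors. Hence $P$ is a product law over the free stretches, and only central ranks occur in (4).

*Step 3: the fitting errors.* Define
$$e_t(r)=G_{tw}(v_{(r)})-\Phi^{-1}\big(r/(n+1)\big),\qquad\theta_t(k)=q_{t/N}(k)-\hat q(k).$$
These functions are determined by $\Omega$. For every series in $\Omega$, the difference $\varepsilon_t=z_t-y_t$ equals $e_t(R_t)$ at the times occurring in (4).

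Since $G_{tw}=G_{ts}\circ G_{sw}$, the difference $e_t-e_s$ is $G_{ts}-\mathrm{id}$ evaluated along an increasing sequence of size $\lesssim1$. Also $e_w=e$. By (A1), Lemma 1(a) and (3), for $s,t$ in one window,
$$\|e_t-e_s\|_V+|\theta_t-\theta_s|\lesssim(|t-s|/N)^\beta,\qquad\|e_t\|_V+|\theta_t|\lesssim\delta.\tag{5}$$

*Step 4: expansion.* Let $s=\min B^+$. The chain rule and (A1) show that $|\log G_{tw}'(v_t)-\log G_{sw}'(v_t)|\lesssim N^{-\beta}$ for $t\in B^+$. The sum of $\log G_{sw}'(v_t)$ over $B^+$ is constant.

In the quadratic part of (4), substitute $z=y+\varepsilon$ and replace $Q_{t,t+k}$ by $\hat q(k)+\theta_t(k)$. Up to an error $\lesssim\delta^2$, the contribution of $B$ is
$$\frac12\sum_{t\in B^+}\sum_{|k|\le p}\big[\hat q(k)y_ty_{t+k}+\theta_t(k)y_ty_{t+k}+\hat q(k)\varepsilon_ty_{t+k}+\hat q(k)y_t\varepsilon_{t+k}\big].$$
As $\hat q$ is even, the last two sums agree except for pairs with $t+k\notin B^+$. Both times of such a pair lie in an anchor, so these pairs contribute a constant. With $\hat P\propto e^{-\hat E}$, we obtain
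$$\log\frac{\hat P}P=\mathrm{const}+\sum_{t\in\mathcal T}\Big[\frac12\sum_{|k|\le p}\theta_t(k)y_ty_{t+k}+e_t(R_t)g_t\Big]+\sum_B\rho_B,\tag{6}$$
where $\rho_B$ depends only on the arrangement of $B$ and $|\rho_B|\lesssim\delta^2$.

*Step 5: the constraints absorb the first-order terms.* Expand $e_t$ over the rank intervals $J$ by Lemma 4. The bracket in (6) becomes $\langle c_t,\varphi_t\rangle$, where $c_t$ lists $\theta_t/2$, the coefficients of $e_t$, and zeros. By linearity and (5),
$$|c_t|\lesssim\delta,\qquad|c_t-c_s|\lesssim(|t-s|/N)^\beta$$
throughout each window. Because $2\beta\ge1$, any increasing sequence of times in a window has
$$\sum_j\big((t_{j+1}-t_j)/N\big)^{2\beta}\le(2m/N)^{2\beta}.$$
So $t\mapsto c_t$ has norm $\|c\|_V\lesssim\delta$ on each window. Apply Lemma 4 again, now in time. This gives $\sum_t\langle c_t,\varphi_t\rangle=\langle a,S\rangle$, with $a$ determined by $\Omega$ and
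$$|a|^2\lesssim(N/m)\delta^2\le N\delta^4 .$$
If $\tau|a|>1/2$, then $\Delta_N\ge1$ for a suitable $C$ and there is nothing to prove. Otherwise, since there are at most $N$ stretches, Lemma 5 and Pinsker's inequality give
$$\mathbb E\,d_{\mathrm{TV}}(P_Y,\hat P_Y)\lesssim\sqrt N\,\delta^2.\tag{7}$$

*Step 6: exchangeability.* Given $(\Omega,Y)$, the data have law $P_Y$. Replace them by a draw from $\hat P_Y$. The updates depend on the data only through $(\Omega,Y)$ and the current series, so the joint law of data, surrogates, $\Omega$ and $Y$ changes by at most (7).

Each update is a Metropolis–Hastings step reversible for $\hat P_Y$, so the backward pass is the time reversal of the forward pass. After the replacement, data and surrogates are therefore independent and identically distributed given $\Omega$, $Y$ and the output of the backward pass. This proves (a).

*Step 7: autocorrelation.* The vector $S$ has $O(N^2)$ coordinates, so $\|S(x)-Y\|_\infty\le\tau\lambda^2$ except with probability $o(1/N)$. By Steps 1 and 6, the laws of $(x,\Omega,Y)$ and $(x^*,\Omega,Y)$ are within $2\Delta_N$. Hence $\|S(x^*)-S(x)\|_\infty\le2\tau\lambda^2$ with the stated probability. The products $x_tx_{t+k}$ with $t\notin\mathcal T$ never change, and $I$ is a disjoint union of $O(\lambda+|I|/m)$ dyadic intervals. The third group of coordinates of $\varphi_t$ now gives (b). ∎

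### 4.2. Removal of nonlinear structure

Copies of the data would also satisfy Theorem 1, so we must show that BLS really randomizes. We drop joint Gaussianity and assume weak dependence instead.

**(A4)** For all $k\ge0$ and $a,b\in(-\infty,\infty]$, the indicators $\chi_t=\mathbf 1\{z_t\le a,\ z_{t+k}\le b\}$ satisfy
$$|\mathrm{Cov}(\chi_s,\chi_t)|\le Ke^{-(|t-s|-k)/K}.$$

This holds, for some $K$, for processes that are strongly mixing at a geometric rate. It also holds under the null hypothesis after enlarging $K$. Indeed, the maximal correlation between functions of two jointly Gaussian vectors equals that between their linear functions [26], and (A3) and Lemma 1(b) bound the latter.

Fix $d\ge1$, and let $\nu_u$ be the centered Gaussian law on $\mathbb R^d$ with covariances $\gamma_u(i-j)$.

**Theorem 2.** *Assume (A1)–(A4) with any $\beta\in(0,1]$. Let $\psi_t:\mathbb R^d\to[-1,1]$ be 1-Lipschitz functions, which may depend on $N$ and on the data $x$. Then*
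$$\frac1N\sum_{t=1}^{N-d+1}\Big[\psi_t(y_t^*,\dots,y_{t+d-1}^*)-\int\psi_t\,d\nu_{t/N}\Big]\to0\quad\text{in probability.}$$

Thus the scores of a surrogate behave locally like a Gaussian process with the local spectrum of $z$. Since $\psi_t$ may depend on $x$, they are also locally independent of the data.

*Proof. Step 1: most windows are well fitted.* Take $\eta=N^{-\beta/8}$. By (A4), for $k\le p$ the average of $\chi_t$ over a window, or over $\mathcal A$, has variance $\lesssim1/m$.

The variable $z_t$ clipped at $\pm\lambda$ equals $\lambda-\int_{-\lambda}^\lambda\mathbf 1\{z_t\le a\}\,da$. So a product of two clipped variables is a constant plus a signed mixture of the $\chi_t$ of total mass $8\lambda^2$. By Minkowski's inequality, its average over $\mathcal A$ also has variance $\lesssim1/m$. Its mean is $\gamma_{w/N}(k)+o(\eta)$.

Apply Chebyshev's inequality to the $p+1$ lags and to $O(1/\eta)$ equally spaced quantiles of $\Phi$. A given window violates the hypotheses of Lemma 2 with probability $\lesssim1/(m\eta^3)\le N^{-1/8}$. Call the other windows good.

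*Step 2: most blocks have nearly normal scores.* Put $W(\zeta)=\int|F_\zeta-\Phi|$. For a block $A$ of length $\ell$, (A4) gives
$$\mathrm{Var}\,F_{z_A}(a)\le\min\{C/\ell,\ \Phi(a)(1-\Phi(a))\}.$$
Bounding the minimum by the geometric mean yields $\mathbb EW(z_A)\le C\ell^{-1/4}$.

Call a block *typical* if it lies in a free stretch of a good window and $W(y_A)\le L^{-1/5}$. By Proposition 1(b), Step 1, Lemma 2, (1) and Markov's inequality, the expected number of times outside typical blocks is $o(N)$.

*Step 3: comparison with a Gaussian block.* Fix the data and a typical block, and condition on everything before its update in the forward pass. Put $u=w/N$. Let $\Gamma$ and $\Theta$ be the $\ell\times\ell$ Toeplitz matrices of $\gamma_u$ and $q_u$. Central scores are at most $\log L$ in absolute value for large $N$. By Lemmas 1(a) and 2, as a function of the arrangement $y'$ of the block,
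$$\hat E=\mathrm{const}+\tfrac12y'^\top\Theta y'+O(\log^2L).$$

The matrix $H=\mathrm{Id}-\Theta\Gamma$ has entries $\sum_{k\notin[1,\ell]}q_u(i-k)\gamma_u(k-j)$, whose absolute values have sum at most $C$. Also $\Gamma^{-1}-\Theta=H\Gamma^{-1}$ and $\|\Gamma^{-1}\|\le K$. Hence
$$|\zeta^\top(\Gamma^{-1}-\Theta)\zeta|\le C\sqrt L\log^2L\quad\text{if }\|\zeta\|_\infty\le\log L.$$

Let $Z\sim\mathcal N(0,\Gamma)$, and let $\mathcal E$ be the event that $\|Z\|_\infty\le\log L$ and $W(Z)\le L^{-1/5}$. The Gaussian tail bound and the argument of Step 2 give $\mathbb P(\mathcal E)\to1$.

Fix sorted values of $Z$ in $\mathcal E$. Arrange them as $\zeta$, and arrange the scores of the block as $y'$ in the same order. By (1), $\|\zeta-y'\|_1\le2\ell L^{-1/5}$. The absolute row sums of $\Theta$ are bounded, so uniformly over the orderings,
$$\zeta^\top\Gamma^{-1}\zeta-y'^\top\Theta y'=O(L^{4/5}\log L)=o(L).$$
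Given its sorted values, $Z$ takes each ordering with probability proportional to $e^{-\zeta^\top\Gamma^{-1}\zeta/2}$. The proposal therefore gives each ordering at most $e^{o(L)}$ times this conditional probability.

*Step 4: concentration.* Let $\bar\psi$ be $1/\ell$ times the sum of the $\psi_t$ over the $d$-tuples inside the block. Its Lipschitz constant is $O(\ell^{-1/2})$ for the Euclidean norm and $O(1/\ell)$ for the $\ell^1$ norm. Thus $\bar\psi(y')-\bar\psi(\zeta)=o(1)$ uniformly. For fixed $\epsilon>0$, Gaussian concentration gives
$$\mathbb P(|\bar\psi(Z)-\mathbb E\bar\psi(Z)|>\epsilon)\le2e^{-c\epsilon^2L},$$
with $c>0$ depending on $K$ and $d$. Average the comparison of Step 3 over $\mathcal E$. The proposal then has $|\bar\psi(y')-\mathbb E\bar\psi(Z)|>2\epsilon$ with probability at most $4e^{o(L)-c\epsilon^2L}$, which tends to zero.

By Proposition 1(c), the proposal is accepted with probability $1-o(1)$, and the block is not changed again. Tuples not contained in a typical block number $o(N)$ in expectation. Finally, replacing $\nu_{w/N}$ by $\nu_{t/N}$ changes each integral by $o(1)$ uniformly, by (A2). Summing over the blocks and letting $\epsilon\to0$ proves convergence in mean. ∎

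**Corollary.** *Assume (A1)–(A4), with $\gamma_u$ not depending on $N$. Let $T$ be a functional of the empirical law of $(t/N,y_t,\dots,y_{t+d-1})$ that is weakly continuous at the law $du\,\nu_u(d\zeta)$, where it has value $T_0$. If $T(x)$ converges in probability to a constant other than $T_0$, then for fixed $M$ the test rejects with probability tending to one.*

*Proof.* By Theorem 2, the empirical law of each surrogate converges weakly in probability to $du\,\nu_u(d\zeta)$. So $T(x^{(j)})\to T_0$ for every $j$. ∎

### 4.3. Failure of every method for rougher drift

Theorem 1 implies that the law of a surrogate is within $2\Delta_N$ of the law of the data. For $\beta\le1/2$, even this weaker property forces a method to copy its input.

**Theorem 3.** *Let $\beta\le1/2$. Consider any randomized procedures $x\mapsto x^*\in\mathbb R^N$ such that the total variation distance between the laws of $x^*$ and $x$ is at most $\epsilon_N\to0$, uniformly over $H_0(\beta,K)$. If $x$ is standard Gaussian white noise, then*
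$$V=\frac1N\sum_t(x_t^*-x_t)^2\to0\quad\text{in probability.}$$

*Proof.* For $\sigma\in\{-1,1\}^N$, white noise with mean $\sigma/\sqrt N$ belongs to $H_0(\beta,K)$. Its likelihood ratio against centered white noise is $\Lambda(U)$, where $\Lambda(c)=e^{c-1/2}$ and $U=\langle\sigma,x\rangle/\sqrt N$. The pair $(x,x^*)$ has the same likelihood ratio. All probabilities below refer to centered white noise.

Put $U^*=\langle\sigma,x^*\rangle/\sqrt N$ and $J_c=\mathbf 1\{U>c\}-\mathbf 1\{U^*>c\}$. The assumption gives $|\mathbb EJ_c|\le\epsilon_N$ and $|\mathbb E\Lambda(U)J_c|\le\epsilon_N$. The product $(\Lambda(U)-\Lambda(c))J_c$ is nonnegative, so
$$\mathbb E\,|\Lambda(U)-\Lambda(c)|\,|J_c|\le(1+\Lambda(c))\epsilon_N .$$
Integrating against $d\Phi(c)$ gives
$$\mathbb E\int_{\min(U,U^*)}^{\max(U,U^*)}|\Lambda(U)-\Lambda(c)|\,d\Phi(c)\le2\epsilon_N .$$
When $|U|\le b$ and $|U^*-U|\ge a>0$, the integral is at least a positive constant depending only on $a$ and $b$. As $U$ is standard normal, $\sup_\sigma\mathbb P(|U^*-U|\ge a)\to0$.

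Now choose $\sigma$ uniformly at random. Given $(x,x^*)$, the variable $U^*-U$ has second moment $V$ and fourth moment at most $3V^2$. By the Paley–Zygmund inequality, its square is at least $V/2$ with probability at least $1/12$. Therefore
$$\mathbb P(V\ge2a^2)\le12\sup_\sigma\mathbb P(|U^*-U|\ge a)\to0.\qquad∎$$

BLS does not copy white noise. Theorem 2 with $\psi_t(\zeta)=\min\{1,|\zeta-y_t|\}$ keeps $N^{-1}\sum|y_t^*-y_t|$ away from zero. By Lemma 2 and the proof of Lemma 3, $\sum|x_t^*-y_t^*|=\sum|x_t-y_t|=o(N)$ in probability. So $V$ stays away from zero, and $1/2$ is the exact threshold.

### 4.4. A chaotic system

Let $U_1$ be uniform on $[0,1]$ and $U_{t+1}=1-|2U_t-1|$. Then $\sin^2(\pi U_t/2)$ is an orbit of the logistic map $a\mapsto4a(1-a)$. Put $z_t=\Phi^{-1}(U_t)$ and observe $x_t=h_t(z_t)$ through any drifting family satisfying (A1).

Replacing $U_t$ by $1-U_t$ reverses the sign of $z_t$ and leaves later values unchanged. So the $z_t$ are uncorrelated, and (A2) and (A3) hold with $f_u\equiv1$.

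The indicator $\chi_t$ is a function of $U_t$ with total variation at most $2^{k+1}$. The transfer operator $\chi\mapsto[\chi(u/2)+\chi(1-u/2)]/2$ reduces total variation by a factor of at least two. Hence $|\mathrm{Cov}(\chi_s,\chi_t)|\le2^{k+1-|t-s|}$, and (A4) holds.

Let $T$ be the AMI of the scores at lag one, with four bins cut at the normal quartiles. Step 1 of the proof of Theorem 2 gives $N^{-1}\sum\min\{1,|y_t-z_t|\}\to0$ in probability. The pair $(z_t,z_{t+1})$ is uniform on eight of the sixteen cells, so the ergodic theorem gives $T(x)\to\log2$. For the surrogates, $T\to0$ by Theorem 2. The test therefore rejects with probability tending to one.

## 5. Conclusions

BLS keeps the amplitude distribution and the local mean and variance exactly. Under the null hypothesis it also keeps the global and local autocorrelation, to the accuracy stated in Theorem 1. These are the properties sought by AATFT. In addition, its level is asymptotically correct for every statistic, the observation function may drift, and the surrogates provably lose local nonlinear structure. The condition $\beta>1/2$ is the best possible for this guarantee.

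The results are asymptotic. The logarithmic tuning parameters were chosen to simplify the proofs, and records of a few thousand points would need smaller ones. No numerical experiments were made. The theory does not cover non-monotone observation functions, abrupt changes or long memory. We have not determined the optimal error rate for $\beta>1/2$, or the power against alternatives that approach the null hypothesis.
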